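\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{thmtools, thm-restate}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\title{Short proofs of two obstructions to small equivariant 4-genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the equivariant lattice embedding theorem of Boyle and
Issa. It rests on the fact that the cone on a spanning surface lifts to a
suspension in the double branched cover. We also derive a sharper form of their
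signature bound for periodic knots directly from the Seifert form.
\end{abstract}
\maketitle

\section{Introduction}

Murasugi proved that a knot $K$ has 4-genus at least $|\sigma(K)|/2$
\cite{Mur}, and Donaldson's theorem can often rule out equality. Boyle and Issa
\cite{BI} found versions of both obstructions for symmetric knots. Let $\rho$ be
a rotation of $S^3$ of order $n\geq 2$ with $\rho(K)=K$. The pair $(K,\rho)$ is
\emph{$n$-periodic} if $K$ misses the axis of $\rho$, and \emph{strongly
invertible} if $K$ meets the axis twice. An \emph{equivariant surface} for $K$
is a connected, orientable, smooth, properly embedded surface $S\subset B^4$
with $\partial S=K$ which is preserved by an order $n$ diffeomorphism
$\overline{\rho}$ of $B^4$ extending $\rho$. The extension need not be linear.
The least genus of such a surface is the \emph{equivariant 4-genus}
$\widetilde{g}_4(K)$.

The knot $9_{40}$ shows how the symmetry enters. It has 4-genus 1 and signature
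$-2$, so Donaldson's theorem embeds the lattice of its positive definite
checkerboard surface in $\Z^6$. Boyle and Issa compute that there are two
embeddings up to automorphisms of $\Z^6$, and that a strong inversion swaps
them. Their main theorem, which follows, then gives $\widetilde{g}_4>1$ for this
inversion.

\begin{restatable}{theorem}{embedding}\label{thm:embedding}
Let $(K,\rho)$ be periodic or strongly invertible, with $\rho$ of order $n$. Let
$F\subset S^3$ be a $\rho$-invariant spanning surface whose Gordon--Litherland
form $\G_F$ is positive definite. Assume $\widetilde{g}_4(K)=-\sigma(K)/2$, and
put $k=b_1(F)-\sigma(K)$.
\begin{enumerate}[label=(\roman*)]
\item There are a lattice embedding
$\iota\colon (H_1(F),\G_F)\to(\Z^k,\Id)$ and an automorphism $\delta$ of
$(\Z^k,\Id)$ with $\delta\circ\iota=\iota\circ\rho_*$ and $\delta^n=\Id$.
\item They can be chosen so that $\delta$ has order exactly $n$, unless $F$ is a
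disk, or $K$ is 2-periodic and $F$ is an unknotted band with one half-twist.
\end{enumerate}
\end{restatable}

This is \cite[Theorem 1]{BI}, with two necessary corrections to the statement in
the arXiv version. The rank is misprinted there as $b_1(F)-\sigma(K)/2$, and the
two exceptions in (ii), in both of which $K$ is the unknot, are not mentioned.
See Remark \ref{rmk:corrections}.

Like the original proof, ours applies Donaldson's theorem to the double cover of
$S^4$ branched over the union of $F$ and an equivariant surface. The work in
\cite[Section 5]{BI} lies in making this construction equivariant. There the
symmetries are lifted smoothly, using equivariant tubular neighborhoods. A
distinguished lift is defined through the fixed-point set, separately for the
two kinds of symmetry and using a choice of half-axis for strong inversions. Its
action on homology is computed up to sign, the sign is found case by case, and
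two distinguished lifts are glued together.

One observation replaces these steps. Once $F$ is pushed into $B^4$, the center
of $B^4$ is a fixed point off the branch set, and the cone joining it to $F$
lifts to the suspension of $F$. The lift of the symmetry which fixes the two
suspension points restricts to the suspension of $\rho|_F$, so it acts as
$\rho_*$. The axis plays no role, and the proof of (i) has no cases and no signs
to determine. Moreover the lift only has to be continuous, since Donaldson's
theorem concerns the manifold and not the action. Part (ii), which is asserted
without argument in \cite{BI}, follows from the Lefschetz formula and a look at
M\"obius bands.

The second obstruction of Boyle and Issa also has a more elementary proof, which
gives a stronger inequality.

\begin{restatable}{theorem}{signature}\label{thm:signature}
If $K$ is $n$-periodic with quotient knot $\overline{K}$, then
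\[
2\widetilde{g}_4(K)\ \geq\ |\sigma(\overline{K})|+|\sigma(K)-\sigma(\overline{K})|
\ \geq\ \frac{|n\,\sigma(\overline{K})-\sigma(K)|}{n-1}.
\]
\end{restatable}

The inequality between the outer terms is \cite[Theorem 2]{BI}. It is proved
there with $g$-signatures of branched covers, using Freedman's theorem to
identify $B^4/\overline{\rho}$. We instead run the Seifert form proof of
Murasugi's inequality and insert one averaging step. No branched cover or
quotient of $B^4$ appears.

Several of the ideas below come from earlier work. The description of the
Gordon--Litherland isomorphism by cones is from \cite{GL}, and it is also the
starting point of the sign computation in \cite{BI}. The covering space argument
in Lemma \ref{lem:lift} is standard and appears in \cite{BI} as well; extending
maps continuously over a branch set goes back to Fox \cite{Fox}. Grove and
Jabuka \cite{GJ}, who treat non-orientable surfaces for periodic knots, already
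lift the symmetry directly to the closed branched cover, by means of tubular
neighborhoods. Theorem \ref{thm:signature} follows Levine's method \cite{Lev}.
Invariant metabolizers were used by Stoltzfus \cite{Sto} in high dimensions, by
Naik \cite{Naik} for equivariantly slice periodic knots, and by Di Prisa
\cite{DP} for strongly invertible knots. Alfieri and Boyle \cite{AB} describe
the equivariant signature of an involution through eigenspaces of the Seifert
form, and Boyle \cite{Boy} compares the Seifert forms of $K$ and $\overline{K}$.
Other lower bounds on $\widetilde{g}_4$ have been obtained from knot Floer
homology \cite{DMS} and from the Blanchfield form \cite{MP}.

\subsection{Organization}
Section \ref{sec:background} states the non-equivariant results that we quote.
We prove Theorem \ref{thm:embedding} in Section \ref{sec:embedding} and Theorem
\ref{thm:signature} in Section \ref{sec:signature}. These two sections are
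independent of each other, and neither uses a result of \cite{BI}.

\section{Spanning surfaces and branched covers}\label{sec:background}

In this section we fix notation and recall three classical theorems, all of
which are also used in \cite{BI}. A \emph{spanning surface} for $K$ is a compact
connected smooth surface $F\subset S^3$, orientable or not, with $\partial F=K$.
Its \emph{Gordon--Litherland form} on $H_1(F)$ is $\G_F(a,b)=\lk(a,\tau b)$,
where $\tau b$ is the push-off of $2b$ to the two sides of $F$. For orientable
$F$ this is the symmetrized Seifert form. We write $\Sigma(Y,Z)$ for the double
cover of $Y$ branched over $Z$, and $q$ for the projection.

\begin{definition}
The \emph{push-in} of $F$ and the \emph{cone} on $F$ are the subsets of $B^4$
given by
\[
\widehat{F}=\tfrac12F\ \cup\ \{tx : x\in K,\ \tfrac12\leq t\leq 1\},
\qquad
C=\{tx : x\in F,\ 0\leq t\leq \tfrac12\}.
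\]
\end{definition}

Rounding the corner of $\widehat{F}$ does not change the homeomorphism type of
$(B^4,\widehat{F})$, and it gives $\Sigma(B^4,\widehat{F})$ a smooth structure.
We will not need this structure to respect any symmetry.

The cone $C$ meets $\widehat{F}$ exactly in its base $\frac12F$, and the rest of
$C$ is contractible. Hence $q^{-1}(C)$ consists of two copies of $C$ with a
common base. That is, \emph{$q^{-1}(C)$ is the suspension of $F$}. The
suspension isomorphism and the inclusion give a map
\[
\phi\colon H_1(F)\cong H_2(q^{-1}(C))\longrightarrow H_2(\Sigma(B^4,\widehat{F})),
\]
which sends a cycle to the difference of its two cones.

\begin{theorem}[Gordon--Litherland \cite{GL}]\label{thm:GL}
The map $\phi$ is an isomorphism carrying $\G_F$ to the intersection form. Also
$\sigma(K)=\sign(\G_F)-\frac12\lk(K,K')$, where $K'$ is a parallel copy of $K$
in $F$.
\end{theorem}

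The first assertion is \cite[Theorem 3]{GL}, and $\phi$ is the isomorphism
constructed in its proof.

\begin{theorem}[{\cite{KT}; see also \cite[Lemma 1]{GiL}}]\label{thm:KT}
If $S\subset B^4$ is a connected, orientable, smooth, properly embedded surface
of genus $g$ with boundary $K$, then $\Sigma(B^4,S)$ has second Betti number
$2g$ and signature $\sigma(K)$.
\end{theorem}

\begin{theorem}[Donaldson \cite{Don}]\label{thm:Don}
If a closed oriented smooth 4-manifold $X$ has positive definite intersection
form, then the lattice $H_2(X)/\mathrm{torsion}$ is isomorphic to
$(\Z^{b_2(X)},\Id)$.
\end{theorem}

Finally, let $p\colon S^3\to S^3/\rho\cong S^3$ be the quotient map. If $a$ and
$b$ are disjoint oriented curves in the quotient which miss the axis, then
\begin{equation}\label{eq:lk}
\lk(p^{-1}a,\,p^{-1}b)=n\cdot\lk(a,b).
\end{equation}
Indeed, each point where $b$ crosses a Seifert surface for $a$ has $n$
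preimages, all of the same sign.

\section{The equivariant lattice embedding}\label{sec:embedding}

In this section we prove Theorem \ref{thm:embedding}. The following lemma is all
that we need to know about lifts.

\begin{lemma}\label{lem:lift}
Let $Z\subset S^4$ be a closed connected locally flat surface, and let $h$ be a
homeomorphism of $(S^4,Z)$ fixing a point $o\notin Z$. Then $h$ has a unique
lift to a homeomorphism $\widetilde{h}$ of $\Sigma(S^4,Z)$ fixing both points
over $o$.
\end{lemma}

\begin{proof}
Alexander duality gives $H_1(S^4\setminus Z;\Z/2)=\Z/2$. So
$\pi_1(S^4\setminus Z,o)$ has just one subgroup of index two, which $h$ must
preserve. Over $S^4\setminus Z$ there is therefore a unique lift fixing one, and
hence both, of the points over $o$. Extend it by $h$ on $q^{-1}(Z)=Z$. The
extension is continuous, because the sets $q^{-1}(U)$, for $U$ a neighborhood of
$z\in Z$, form a neighborhood basis at $q^{-1}(z)$. The lift of $h^{-1}$ is its
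inverse.
\end{proof}

\embedding*

\begin{proof}[Proof of (i)]
Let $S$ be an equivariant surface of genus $-\sigma(K)/2$, with extension
$\overline{\rho}$. Put
\[
(S^4,Z)=(B^4,\widehat{F})\cup-(B^4,S),\qquad
X=\Sigma(S^4,Z)=\Sigma(B^4,\widehat{F})\cup-\Sigma(B^4,S).
\]
By Theorems \ref{thm:GL} and \ref{thm:KT}, the two pieces of $X$ are positive
definite, of ranks $b_1(F)$ and $-\sigma(K)$. They meet in the rational homology
sphere $\Sigma(S^3,K)$, so $X$ is positive definite of rank $k$ by the
Mayer--Vietoris sequence. Theorem \ref{thm:Don} identifies
$H_2(X)/\mathrm{torsion}$ with $(\Z^k,\Id)$. Let
\[
\iota\colon H_1(F)\cong H_2(q^{-1}(C))\longrightarrow
H_2(X)/\mathrm{torsion}=\Z^k
\]
be induced by inclusion. It preserves the forms by Theorem \ref{thm:GL}, and so
it is injective.

Define $h\colon S^4\to S^4$ by $h(tx)=t\rho(x)$ on the first ball and by
$\overline{\rho}$ on the second. This map preserves $Z$, $C$ and the
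orientation, and it fixes the center $o$ of the first ball. Its lift
$\widetilde{h}$ from Lemma \ref{lem:lift} preserves the orientation of $X$, and
so induces an automorphism $\delta$ of $(\Z^k,\Id)$. Uniqueness in the lemma
gives $\widetilde{h}^n=\Id$, so $\delta^n=\Id$. Since $\widetilde{h}$ fixes the
vertices of the two cones in $q^{-1}(C)$, it maps each cone to itself. Thus it
restricts on $q^{-1}(C)$ to the suspension of $\rho|_F$. The suspension
isomorphism is natural, so $\delta\circ\iota=\iota\circ\rho_*$.
\end{proof}

\begin{proof}[Proof of (ii)]
Suppose that the automorphism from (i) has $\delta^j=\Id$ for some $0<j<n$. Then
$\rho^j$ acts trivially on $H_1(F)$, so $\rho^j|_F$ has Lefschetz number
$1-b_1(F)$. For a finite order diffeomorphism this number is the Euler
characteristic of the fixed set, which here consists of points, arcs and
circles. Hence $b_1(F)\leq1$, and $F$ is a disk or a M\"obius band.

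The disk is excluded, so let $F$ be a M\"obius band. Having finite order,
$\rho|_F$ is an isometry of a flat metric with geodesic boundary, so it
preserves a core circle $c$. Orient $c$ so that $[K]=2[c]$. A strong inversion
reverses $K$ and so acts nontrivially on $H_1(F)$; hence $K$ is periodic, and
$\rho_*=\Id$. Put $m=\G_F(c,c)=\lk(c,K)>0$. Then $\lk(K,K')=2m$, so Theorem
\ref{thm:GL} gives $\sigma(K)=1-m$ and $k=m$. If $n\leq m$, we can take
$\iota(c)=e_1+\dots+e_m$ and let $\delta$ permute $e_1,\dots,e_n$ cyclically.

If $c$ misses the axis, then $n$ divides $m$ by \eqref{eq:lk}, so $n\leq m$.
Otherwise $\rho|_c$ preserves orientation and has a fixed point, so $c$ is the
axis. The rotation $\rho$ then preserves the line normal to $c$ in $F$, which
forces $n=2$. Thus $n\leq m$ unless $m=1$, and this is the second excluded case.
\end{proof}

\begin{remark}\label{rmk:corrections}
In the two excluded cases $k=b_1(F)\leq 1$ and $\rho_*=\Id$, which forces
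$\delta=\Id$. So (ii) holds in every case where it can. As for the rank, the
proof and the examples in \cite{BI} use $k=b_1(F)-\sigma(K)$, as we do. The
printed value fails for the 3-periodic trefoil with $\sigma=-2$: its M\"obius
band has form $\langle3\rangle$, which does not embed in $\Z^2$.
\end{remark}

\begin{remark}
The construction of $\delta$ used neither a fixed point in $S^3$, nor the
smoothness or finite order of $\overline{\rho}$. By uniqueness of lifts it also
respects composition. So for any positive definite $F$ and any smooth orientable
$S$ of genus $-\sigma(K)/2$, the single embedding $\iota$ is equivariant for the
whole group of orientation-preserving homeomorphisms of $(B^4,S)$ which preserve
$F$. This includes free periods and non-cyclic symmetry groups.
\end{remark}

\section{The signature bound for periodic knots}\label{sec:signature}

In this section we prove Theorem \ref{thm:signature}. Homology has rational
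coefficients throughout.

We allow a Seifert surface $F$ to have closed components. The form $\G_F$ is
then still nondegenerate with signature $\sigma(K)$. To see this, note that the
two sides of the component bounded by $K$ face the same region of
$S^3\setminus F$. So this component can be tubed to an adjacent closed component
compatibly with the orientations. Doing so changes neither $H_1(F)$ nor $\G_F$,
and repeating it makes $F$ connected.

\begin{lemma}\label{lem:isotropic}
Suppose that a periodic knot $(K,\rho)$ has an equivariant surface $S$ of genus
$g$. Then $K$ has an oriented Seifert surface $F$, transverse to the axis and
preserved with its orientation by $\rho$, such that $\G_F$ vanishes on a
$\rho_*$-invariant subspace $P\subset H_1(F)$ with
$\dim P\geq\frac12b_1(F)-g$.
\end{lemma}

\begin{proof}
Let $E$ be the exterior of a thin $\overline{\rho}$-invariant tubular
neighborhood of $S$. Let $T\cong S\times\R/\Z$ be the normal circle bundle in
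$\partial E$; the trivialization need not be equivariant. A fiber generates
$H_1(E;\Z)\cong\Z$. Take a closed 1-form $\omega$ on $E$ with integral $1$ over
a fiber. By the K\"unneth formula, $\omega|_T=d\theta+\alpha+du$, where $\theta$
is the fiber coordinate and $\alpha$ is pulled back from $S$. Extending $u$ over
$E$ and subtracting $du$, we may assume that $\omega$ is positive along the
fibers.

The map $\overline{\rho}$ preserves the orientations of $B^4$ and $S$, and hence
of the fibers. So we can average $\omega$ to make it invariant, and it remains
closed and positive along the fibers, with integral $1$. Choose $x_0\in E$ on
the axis and define
\[
f\colon E\to\R/\Z,\qquad f(x)=\int_{x_0}^x\omega.
\]
Then $f\circ\overline{\rho}=f$, and $f$ is a diffeomorphism on each fiber of
$T$.

Let $M$ be the preimage of a common regular value of $f$ and $f|_{E\cap S^3}$.
It is an invariant oriented 3-manifold with boundary $F\cup S'$, where
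$F=M\cap S^3$ and $S'\cong S$ is a section of $T$. Extended radially to $K$, the
surface $F$ is an invariant Seifert surface. Since $df$ is invariant, $\rho$
preserves the orientation of $F$. For the same reason $df$ vanishes on the
planes in $S^3$ normal to the axis, so $F$ is transverse to the axis.

Let $P$ be the kernel of $H_1(F)\to H_1(M)$, an invariant subspace. By
Poincar\'e duality, the image of $H_1(\partial M)$ in $H_1(M)$ has dimension
$\frac12b_1(\partial M)=\frac12b_1(F)+g$. Hence $\dim P\geq\frac12b_1(F)-g$. Any
two classes in $P$ bound chains in $M$, and these become disjoint in $B^4$ when
one of them is pushed off $M$ to either side. So $\G_F$ vanishes on $P$.
\end{proof}

\signature*

\begin{proof}
Apply Lemma \ref{lem:isotropic} with $g=\widetilde{g}_4(K)$. The projection
$\frac1n\sum_{j=0}^{n-1}\rho_*^j$ of $H_1(F)$ is self-adjoint for $\G_F$ and
preserves $P$. Its image $V_0$ and kernel $V_1$ therefore give an orthogonal
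splitting $H_1(F)=V_0\oplus V_1$, and $P=P_0\oplus P_1$ with $P_i\subset V_i$.
The form on $V_i$ is nondegenerate and vanishes on $P_i$, so
$|\sign V_i|\leq\dim V_i-2\dim P_i$. Adding these gives
\[
|\sign V_0|+|\sign V_1|\leq b_1(F)-2\dim P\leq2g.
\]
The quotient $\overline{F}=F/\rho$ is a Seifert surface for $\overline{K}$. The
transfer $a\mapsto p^{-1}a$ is an isomorphism from $H_1(\overline{F})$ onto the
invariant subspace $V_0$ \cite[Section III.2]{Bre}, and it multiplies the form
by $n$ by \eqref{eq:lk}. Thus $\sign V_0=\sigma(\overline{K})$ and
$\sign V_1=\sigma(K)-\sigma(\overline{K})$, which proves the first inequality.
The second is the triangle inequality applied to
\[
n\,\sigma(\overline{K})-\sigma(K)
=(n-1)\,\sigma(\overline{K})-\bigl(\sigma(K)-\sigma(\overline{K})\bigr).
\qedhere
\]
\end{proof}

\begin{thebibliography}{DMS22}

\bibitem[AB21]{AB} A.~Alfieri and K.~Boyle.
Strongly invertible knots, invariant surfaces, and the Atiyah--Singer signature
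theorem. arXiv:2109.09915.

\bibitem[BI22]{BI} K.~Boyle and A.~Issa.
Equivariant 4-genera of strongly invertible and periodic knots.
\emph{J. Topol.} 15 (2022). Statements and numbering are quoted from
arXiv:2101.05413.

\bibitem[Boy18]{Boy} K.~Boyle.
Quotients of definite periodic knots are definite. arXiv:1810.01524.

\bibitem[Bre72]{Bre} G.~E. Bredon.
\emph{Introduction to compact transformation groups}. Academic Press, 1972.

\bibitem[DMS22]{DMS} I.~Dai, A.~Mallick, and M.~Stoffregen.
Equivariant knots and knot Floer homology. arXiv:2201.01875.

\bibitem[Don87]{Don} S.~K. Donaldson.
The orientation of Yang--Mills moduli spaces and 4-manifold topology.
\emph{J. Differential Geom.} 26 (1987), 397--428.

\bibitem[DP24]{DP} A.~Di Prisa.
Equivariant algebraic concordance of strongly invertible knots.
\emph{J. Topol.} 17 (2024). arXiv:2303.11895.

\bibitem[Fox57]{Fox} R.~H. Fox.
Covering spaces with singularities. In \emph{Algebraic geometry and topology: a
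symposium in honor of S.~Lefschetz}, 243--257. Princeton University Press, 1957.

\bibitem[GJ21]{GJ} T.~Grove and S.~Jabuka.
On the periodic non-orientable 4-genus of a knot. arXiv:2106.16195.

\bibitem[GL78]{GL} C.~McA. Gordon and R.~A. Litherland.
On the signature of a link. \emph{Invent. Math.} 47 (1978), 53--69.

\bibitem[GL11]{GiL} P.~M. Gilmer and C.~Livingston.
The nonorientable 4-genus of knots.
\emph{J. Lond. Math. Soc.} 84 (2011), 559--577.

\bibitem[KT76]{KT} L.~H. Kauffman and L.~R. Taylor.
Signature of links. \emph{Trans. Amer. Math. Soc.} 216 (1976), 351--365.

\bibitem[Lev69]{Lev} J.~Levine.
Knot cobordism groups in codimension two.
\emph{Comment. Math. Helv.} 44 (1969), 229--244.

\bibitem[MP23]{MP} A.~N. Miller and M.~Powell.
Strongly invertible knots, equivariant slice genera, and an equivariant
algebraic concordance group. \emph{J. Lond. Math. Soc.} 107 (2023), 2025--2053.

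\bibitem[Mur65]{Mur} K.~Murasugi.
On a certain numerical invariant of link types.
\emph{Trans. Amer. Math. Soc.} 117 (1965), 387--422.

\bibitem[Nai97]{Naik} S.~Naik.
Equivariant concordance of knots in $S^3$. In \emph{KNOTS '96 (Tokyo)}, 81--89.
World Scientific, 1997.

\bibitem[Sto79]{Sto} N.~W. Stoltzfus.
Equivariant concordance of invariant knots.
\emph{Trans. Amer. Math. Soc.} 254 (1979), 1--45.

\end{thebibliography}
\end{document}
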